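\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\D}{\mathrm d}
\newcommand{\bu}{\mathbf u}
\newcommand{\be}{\mathbf e}
\newcommand{\cC}{\mathcal C}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}

\title{Explicit integration of the quartic H\'enon-Heiles Hamiltonians\\
on surfaces of constant curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We extend the quartic H\'enon-Heiles Hamiltonians 1:6:1, 1:6:8 and 1:12:16,
with all their free constants, to the sphere and the hyperbolic plane.
The curved Hamiltonians have a second invariant of degree four,
and all their solutions are meromorphic in the complex time.
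The general solution is given by theta functions,
on the Jacobian of a genus two curve for 1:12:16
and on a two-dimensional Prym variety for 1:6:1 and 1:6:8.
The flat Hamiltonians are therefore not complete in the Painlev\'e sense
if the added term may depend on the momenta.
The three cases arise from a single formula on the sphere,
where we determine all the even polynomial potentials with inverse square terms
which have the Painlev\'e property.
\end{abstract}

\section{Introduction}

The name of H\'enon and Heiles \cite{HH} is now attached to seven Hamiltonians
$\frac12(p_1^2+p_2^2)+\cV(q_1,q_2)$ selected by the Painlev\'e test,
in which $\cV$ is a cubic or quartic polynomial plus inverse square terms.
The most difficult ones are the three quartic cases
whose second invariant has degree four in the momenta
\cite{RDG,GDR,Hietarinta,BEF}.
They are named after their leading terms,
\begin{equation}
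q_1^4+6q_1^2q_2^2+q_2^4,\qquad
8q_1^4+6q_1^2q_2^2+q_2^4,\qquad
16q_1^4+12q_1^2q_2^2+q_2^4 .
\end{equation}
Conte, Musette and Verhoeven \cite{CMV} proved that their general solution
is meromorphic, and expressed it with hyperelliptic functions of genus two.
They also concluded that these Hamiltonians are \textit{complete}:
any additional term would destroy the Painlev\'e property.
Later work on these cases has mostly concerned the separation of variables,
see e.g.~\cite{Sott21,Sott23}.

Ballesteros, Blasco, Herranz and Musso \cite{BBHM,BBH} asked whether
H\'enon-Heiles Hamiltonians remain integrable
when the plane is given a constant curvature $\kappa$.
They answered positively for a series of potentials with a quadratic invariant,
which includes the 1:12:16 polynomial without inverse square terms.
Their construction does not reach the cases with a quartic invariant,
and it does not address the Painlev\'e property.

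In this article we build curved versions of the three quartic cases,
without restricting any of their constants,
and we integrate them in the Painlev\'e sense.
The integration theorem of \cite{CMV} is thus extended to families with one more parameter.
The meromorphy is proven for all the constants and all the initial data,
and the closed form is obtained for generic ones.

Section \ref{sList} lists the Hamiltonians on the sphere
which have the Painlev\'e property within a natural class.
Section \ref{sCurved} extracts from this list the three curved H\'enon-Heiles Hamiltonians.
The necessity of the conditions is proven in section \ref{sTest}.
In section \ref{sLax} we build a Lax pair and the second invariant,
and in section \ref{sMero} we prove the sufficiency.
Section \ref{sCurve} linearizes the motion,
and the general solutions are written
in sections \ref{s11216} and \ref{s161}.

\section{Hamiltonians on the sphere with the Painlev\'e property}
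\label{sList}

On the complex sphere $x_1^2+x_2^2+x_3^2=1$, with $X_j=x_j^2$, consider
\begin{equation}
H=\frac12\sum_{j=1}^3 x_j'^2+\cV,\qquad
\cV=\frac12F(X_1,X_2,X_3)+\frac12\sum_{j=1}^3\frac{a_j}{X_j}
+\frac{2b\,(X_1+X_2)}{(X_1-X_2)^2},
\label{H}
\end{equation}
in which $F$ is a polynomial of any degree and $a_j,b$ are complex constants.
The last term equals $b(x_1+x_2)^{-2}+b(x_1-x_2)^{-2}$.
As in the plane, an inverse square term makes the corresponding coordinate branch,
so that only symmetric expressions can be singlevalued.
We say that $H$ has the \textit{Painlev\'e property} if, for every local solution,
\[
X_1,X_2,X_3\quad(\hbox{when }b=0),\qquad\hbox{or}\qquad
X_3,\ X_1X_2\quad(\hbox{when }b\ne0),
\]
extend to meromorphic functions of $t\in\mathbb C$.

\textit{The Hamiltonian (\ref{H}) has the Painlev\'e property if and only if,
modulo $X_1+X_2+X_3=1$ and an additive constant, it belongs to the following list.}
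\begin{enumerate}
\item
$b=0$ and
$F=k_2\big[(\sum\lambda_jX_j)^2-\sum\lambda_j^2X_j\big]+k_1\sum\lambda_jX_j$.
\item
$b\neq0$, $a_1=a_2$ and $F=k_2X_3^2+k_1X_3$.
\item
$b=0$ and $F=c\,(4X_1X_2+X_3)$, up to a permutation of the indices.
\item
$b\ne0$, $a_1=a_2$ and either $F=c\,(4X_1X_2+X_3)$ or $F=c\,((X_1-X_2)^2+X_3)$.
\end{enumerate}
\textit{Here $k_1,k_2,\lambda_j,c$ are arbitrary.
Outside this list, some solution is multivalued in the above variables.}

The first two cases are classical.
They separate in sphero-conical or spherical coordinates,
and contain the systems of Neumann and Rosochatius
and their quartic extension \cite{Woj}.
In the fourth case, a rotation of $\pi/4$ around the $x_3$ axis
exchanges the two forms of $F$ and the two constants $a_1$ and $b$.
The last two cases are therefore summarized by
\begin{equation}
\boxed{\ \cV=\frac c2\,(4x_1^2x_2^2+x_3^2)
+\frac12\sum_{j=1}^3\frac{a_j}{x_j^2}
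+\frac{b}{(x_1+x_2)^2}+\frac{b}{(x_1-x_2)^2},\qquad b\,(a_1-a_2)=0.\ }
\label{V}
\end{equation}
Choose square roots $\ell_j$ of $a_j$, with $\ell_1=\ell_2$ if $b\ne0$, and set
\[
\rho=X_1+X_2,\qquad n=\ell_1+\ell_2,\qquad m=\ell_1-\ell_2,\qquad\hbox{so that } bm=0 .
\]
\textit{The potential (\ref{V}) admits the second invariant}
\begin{align}
K&=\Big(x_1'x_2'-\frac{\ell_1\ell_2}{x_1x_2}+\Lambda x_1x_2\Big)^2
+\Big(\frac{\ell_1x_2'}{x_1}+\frac{\ell_2x_1'}{x_2}\Big)^2-c\,\Gamma^2,
\label{K}\\
\Lambda&=2H-4cX_1X_2-2cX_3-\frac{4b}{(X_1-X_2)^2},\qquad
\Gamma=\ell_1(1-2X_2)+\ell_2(1-2X_1).\nonumber
\end{align}
In terms of the angular momentum $\mathbf J=x\times x'$,
the leading parts of $H$ and $K$ are $\mathbf J^2/2$ and $(J_1J_2)^2$,
so the two invariants are independent.

\textit{Remark}.
For $b=0$, the variables
$r_j=x_j'/x_j+i\ell_j/X_j-x_3'/x_3-i\ell_3/X_3$ turn the Hamiltonian into
\[
2H=\sum_{j=1}^2(X_jr_j^2-2i\ell_jr_j)-\big(X_1r_1+X_2r_2-i(n+\ell_3)\big)^2+c\,(4X_1X_2+X_3).
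\]
Up to normalization, this is the Hamiltonian of Sasano's coupled Painlev\'e system
of type $A_5^{(2)}$ \cite{Sasano}, with its time frozen at the value $-c$.
That paper is devoted to the symmetries of the system,
and gives no mechanical interpretation, Lax pair or solution.
Large families of systems with a quartic invariant on curved surfaces
have also been built by Yehia and collaborators \cite{Yehia,YH};
we have not compared (\ref{V}) with each of their specializations.

\section{The three curved H\'enon-Heiles Hamiltonians}
\label{sCurved}

With the abbreviations
\begin{gather*}
r^2=q_1^2+q_2^2,\qquad
\Sigma_1=4q_1^2+q_2^2-\kappa q_2^4,\qquad
\Sigma_2=\Sigma_1+q_2^2,\qquad \Delta=1-\kappa\Sigma_2,\\
T=\tfrac12\big[p_1^2+p_2^2-\kappa(2q_1p_1+q_2p_2)^2-\kappa q_2^2p_1^2\big],
\end{gather*}
define
\begin{align}
H_{1:6:1}&=\tfrac12\big[p_1^2+p_2^2-\kappa(q_1p_1+q_2p_2)^2\big]
+4Aq_1^2q_2^2+\frac{Ar^4+\frac12\omega r^2}{1-\kappa r^2}
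+\frac{\alpha}{2q_1^2}+\frac{\beta}{2q_2^2},
\label{H161}\\
H_{1:6:8}&=T+\frac{\frac12(A\Sigma_2+\omega)\Sigma_1+\gamma q_1}{\Delta}
+\frac{\alpha(1-\kappa q_2^2)}{2q_1^2}+\frac{\beta}{2q_2^2},\qquad \alpha\gamma=0,
\label{H168}\\
H_{1:12:16}&=T+\frac{(A\Sigma_2+\frac12\omega)\Sigma_1}{\Delta}-Aq_2^4
+\frac{\alpha(1-\kappa q_2^2)}{2q_1^2}+\frac{\beta}{2q_2^2}.
\label{H11216}
\end{align}
For $\kappa=0$ these are the three Hamiltonians of \cite{CMV} with all their constants,
the 1:6:8 case of that paper corresponding to $\alpha=0$.

\textit{For every $\kappa\ne0$, the kinetic energies in (\ref{H161})--(\ref{H11216})
are those of a surface of constant curvature $\kappa$,
and each Hamiltonian has a second invariant of degree four.
For every solution, $q_1^2$ and $q_2^2$ are meromorphic in $\mathbb C$,
and so is $q_1$ in the 1:6:8 case with $\alpha=0$.}

This follows from section \ref{sList},
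because each of the three Hamiltonians equals $\kappa H$ plus a constant,
with $\cV$ given by (\ref{V}), under the following point transformations.
\begin{align*}
1{:}6{:}1:\quad&
\sqrt\kappa\,(q_1,q_2)=(x_1,x_2),&&
c=\frac{2A}{\kappa^3},\quad b=0,\quad
(a_1,a_2,a_3)=\Big(\alpha,\beta,\frac{2A+\kappa\omega}{\kappa^3}\Big),\\
1{:}6{:}8:\quad&
\sqrt\kappa\,(q_1,q_2)=\Big(\frac{X_1-X_2}2,x_3\Big),&&
c=\frac{A}{\kappa^3},\quad b=\alpha,\quad
a_{1,2}=\frac{A+\kappa\omega}{4\kappa^3}\mp\frac{\gamma}{4\kappa^{3/2}},\quad a_3=\beta,\\
1{:}12{:}16:\quad&
\sqrt\kappa\,(q_1,q_2)=(x_1x_2,x_3),&&
c=-\frac{2A}{\kappa^3},\quad b=\frac{2A+\kappa\omega}{4\kappa^3},\quad
a_1=a_2=\alpha,\quad a_3=\beta.
\end{align*}
The kinetic energies result from $\nabla x_j\cdot\nabla x_k=\delta_{jk}-x_jx_k$.
The first potential results from
$X_3^{-1}=1+\kappa r^2+\kappa^2r^4/(1-\kappa r^2)$.
In the two other cases one has $\rho=1-\kappa q_2^2$ and
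\[
\frac\rho\Delta=1+\frac{\kappa\Sigma_1}{\Delta},\qquad
1-\frac1\Delta=-\frac{\kappa\Sigma_2}{\Delta},\qquad
\Delta+1-\rho+\frac\rho\Delta=2+\frac{\kappa^2\Sigma_1\Sigma_2}{\Delta}.
\]
It then suffices to substitute $4X_1X_2=\Delta$ for 1:6:8,
and $(X_1-X_2)^2=\Delta$, $4X_1X_2+X_3=\kappa(\Sigma_1+\kappa q_2^4)$ for 1:12:16.

In the plane, the 1:6:1 and 1:6:8 cases are linked by a canonical transformation
which mixes positions and momenta \cite{BEF,CMV}.
For $\kappa\neq0$ they are one and the same four-parameter family, $b=0$ in (\ref{V}).
The first flat limit is taken at a vertex of the octant $x_j\geq0$,
and the second one at the middle of the opposite side.

\textit{Remark}.
The three Hamiltonians are analytic at $\kappa=0$.
If a flat solution can be continued along a closed path,
so can the neighbouring curved solutions,
and their singlevaluedness passes to the limit.
This recovers the singlevaluedness proven in \cite{CMV}.
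It also extends it to the flat 1:6:8 case with $\alpha\neq0,\gamma=0$,
which is Liouville integrable \cite{Hietarinta} but absent from the list in \cite{CMV}.

\section{Selection of the potentials}
\label{sTest}

We use Painlev\'e's method of the small parameter.
If a system depends analytically on $\eta$,
a solution which can be continued along a loop for $\eta=0$ can be continued for small $\eta$,
analytically in $\eta$ and in the initial data.

\subsection{The polynomial part}

Eliminate $X_3$, so that $F$ becomes a polynomial in $X=(X_1,X_2)$,
with degree $d$ and homogeneous parts $F_d,F_{d-1},\dots$
If $d\le1$, $F$ has the form given in case 1, so we assume $d\ge2$.
With $r_j=x_j'/x_j-x_3'/x_3$ and $\nu=X_1r_1+X_2r_2=-x_3'/x_3$,
the equations of motion are
\[
X_j'=2X_j(r_j-\nu),\qquad r_j'=-2\partial_j\cV-r_j^2+2\nu r_j,\qquad j=1,2 .
\]
After the scaling $(X,r,t)\to(\eta^{-1}X,\eta^{1-d/2}r,\eta^{d/2}t)$ they read
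\begin{equation}
X_j'=2X_j(\eta r_j-\nu),\qquad
r_j'=-\partial_jF_d+2\nu r_j-\eta\,(\partial_jF_{d-1}+r_j^2)+O(\eta^2).
\label{scaled}
\end{equation}
This system is analytic in $\eta$ where $X_1X_2(X_1^2-X_2^2)\ne0$,
and the inverse square terms only contribute at order $\eta^{d+1}$.
For $\eta=0$ it has the solutions
\[
X=\xi\,t^{-2/d},\qquad r=\nabla F_d(\xi)\,t^{2/d-1},\qquad \nu=\frac1{dt},
\qquad\hbox{where } F_d(\xi)=d^{-2},\quad \xi_1\xi_2(\xi_1^2-\xi_2^2)\neq0 .
\]
If $d\geq3$, the sum $X_1+X_2$ is not restored after one turn on $|t|=1$.
This persists for small $\eta$, and $X_3$ is multivalued.

Let now $d=2$ and $F=X\T GX+l\cdot X$, with $G$ symmetric.
If $X_3$ and $X_1X_2$ are singlevalued, then for small $\eta$
one turn restores $X_1$ and $X_2$, since $\xi_1\ne\xi_2$ forbids their exchange.
It therefore restores $r$, and also $\partial r/\partial\eta$ at $\eta=0$.
Denote $v=G\xi$, so that $\xi\cdot v=1/4$.
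Write $\circ$ for the componentwise product and $\wedge$ for the determinant of two vectors.
To first order, put
\[
X_j=\frac{\xi_j}{t}(1+\eta y_j),\qquad r=2v+\eta s,\qquad \nu=\frac1{2t}+\eta\nu_1 .
\]
Then (\ref{scaled}) gives
\[
y_j'=4v_j-2\nu_1,\qquad
s'-\frac st=-\frac2t\,G(\xi\circ y)-l-4\,v\circ v+4\nu_1v .
\]
With the initial value $y(1)=4v$ one has $y=4vt+y_0(t)\,(1,1)$, hence
\[
(s\wedge v)'-\frac{s\wedge v}{t}=-4\,C(\xi),\qquad
C(\xi)=\big[2G(\xi\circ v)+v\circ v+(\xi\cdot v)\,l\big]\wedge v .
\]
The term $-4C\,t\log t$ of $s\wedge v$ must be absent.
Since $C$ is a homogeneous cubic in $\xi$, it vanishes identically.
There are two possibilities.
\begin{enumerate}
\item
$G$ has rank one, $G=k_2ee\T$ with $e=(\lambda_1,\lambda_2)$.
The condition is $(k_2\,e\circ e+l)\wedge e=0$.
This gives the polynomial $F$ of case 1, with $\lambda_3=0$.
\item
$G$ has rank two.
At a nonzero root $\xi$ of $F_2$, the vector $v$ is a nonzero multiple of $(\xi_2,-\xi_1)$.
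The condition $C=0$ then becomes
\[
\xi\cdot[2G(\xi\circ v)+v\circ v]=3(\xi_1v_1^2+\xi_2v_2^2)=0,
\quad\hbox{i.e.}\quad \xi_1\xi_2(\xi_1+\xi_2)=0 .
\]
Thus $F$ is a multiple of some product $X_jX_k$, $1\le j<k\le3$, plus linear terms.
The inverse square terms have played no role,
so we may permute the indices and take $F_2=4cX_1X_2$.
Then $C=8c^2\xi_1\xi_2[(c+l_1)\xi_1-(c+l_2)\xi_2]$,
which gives $F=c\,(4X_1X_2+X_3)-c$.
\end{enumerate}
This proves the necessity for $b=0$.

\subsection{The case $b\neq0$}

Let $y$ be the distance to the great circle $x_1=x_2$, and $\varphi$ the arc length along it.
Near a generic point of the circle,
$H=\frac12p_y^2+\frac12p_\varphi^2/\cos^2y+\frac12by^{-2}$ plus a regular function.
After the scaling $(y,p_y,t)\to(\eta y,\eta^{-1}p_y,\eta^2t)$,
the limit $\eta=0$ has the solution $y^2=2\sqrt{-b}\,t$, with $\varphi$ and $p_\varphi$ constant.
One turn changes the sign of $y$.

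For a small $\eta\neq0$ and an open set of initial data,
one turn therefore brings $X_1-X_2$ close to its opposite.
If $X_1+X_2$ and $X_1X_2$ are singlevalued, it exactly exchanges $X_1$ and $X_2$.
These solutions then also obey the equations of the potential $\cV(X_2,X_1)$.
The difference $\cV(X_1,X_2)-\cV(X_2,X_1)$ has a zero gradient on an open set,
and it vanishes because it is odd.
Hence $a_1=a_2$ and $F$ is symmetric.

Among the polynomials found above, the symmetric ones are the polynomials in $X_3$
of degree at most two,
$c\,(4X_1X_2+X_3)$,
and the rank one case $\lambda_2=-\lambda_1$, $k_1=0$.
These are cases 2 and 4.

\section{Link to a matrix Schr\"odinger equation}
\label{sLax}

The Lax pair below combines known devices:
the matrix form of the Neumann system \cite{FJ},
the polynomial term which generates quartic potentials \cite{EEKT},
and the production of inverse square terms by reduction \cite{OP}.
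What makes it work here is a symmetry $\lambda\to-\lambda$,
which reduces a matrix constraint to the single equation of the sphere.

\subsection{The motion in matrix form}

Define angles by $\vartheta_j'=\ell_j/X_j$, constant if $\ell_j=0$, and set for $j=1,2$
\[
w_j=x_je^{i\vartheta_j},\qquad \bar w_j=x_je^{-i\vartheta_j},\qquad w=w_1w_2 .
\]
The bar only denotes the change of $i$ into $-i$. Introduce
\[
Q=\frac1{\sqrt2}\big(x_1e^{\vartheta_1\eps}+x_2e^{\vartheta_2\eps}\sigma_3\big),\qquad
\eps=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad P=Q' .
\]
Multiples of the unit matrix are written as scalars. One has
\begin{gather*}
S=QQ\T=\tfrac12(\rho+D),\qquad D=2x_1x_2e^{(\vartheta_1+\vartheta_2)\eps}\sigma_3,\qquad
D^2=4X_1X_2,\qquad \det Q=\tfrac12(X_1-X_2),\\
\tr S^{-1}=\frac{4\rho}{(X_1-X_2)^2},\qquad
PQ\T-QP\T=n\eps,\qquad Q\T P-P\T Q=m\eps .
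\end{gather*}
The pairs $(x_j,\vartheta_j)$ are polar coordinates in the Euclidean space of matrices $Q$,
and $a_j/(2X_j)$ are their centrifugal terms.
Hence $(Q,x_3)$ moves on the sphere $\tr S+X_3=1$ in the potential
$\frac c2(\frac12\tr D^2+X_3)+\frac b2\tr S^{-1}+\frac{a_3}{2X_3}$.
The gradient of $\frac12\tr D^2$ is $4DQ$ and that of $\tr S^{-1}$ is $-2S^{-2}Q$, so
\begin{equation}
Q''=\bu(1)Q+bS^{-2}Q,\qquad x_3''=ux_3+a_3x_3^{-3},\qquad
\bu(\lambda)=c\lambda^2-2c\lambda D+u .
\label{motion}
\end{equation}
Here $u+c$ is the Lagrange multiplier.
Differentiating the constraint twice gives
\begin{equation}
u=-2H-c+2cX_3+12cX_1X_2 .
\label{u}
\end{equation}

\subsection{The Lax pair}

For matrices of the form
\begin{equation}
L=\begin{pmatrix}V&U\\W&-V\T\end{pmatrix},\qquad
M=\begin{pmatrix}0&1\\ \bu&0\end{pmatrix},\qquad U,W,\bu\ \hbox{symmetric},
\label{LM}
\end{equation}
the equation $L'=[M,L]$ means
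\begin{equation}
U'=-V-V\T,\qquad V'=W-U\bu,\qquad W'=\bu V+V\T\bu .
\label{blocks}
\end{equation}
Let $\mathcal E=\diag(\eps,\eps)$ and
\[
R=\begin{pmatrix}-QP\T&S\\-PP\T-bS^{-1}&PQ\T\end{pmatrix},\qquad
R_0=\begin{pmatrix}-x_3x_3'&X_3\\-x_3'^2-a_3/X_3&x_3x_3'\end{pmatrix}-n\mathcal E .
\]
By (\ref{motion}), $R_0'=[M(0),R_0]$ and $R'=[M(1),R]$.
In the third equation (\ref{blocks}) for $R$, the terms in $b$ cancel
because $S^{-1}QP\T S=PQ\T$ when $m=0$.
This is where the condition $bm=0$ is used.
Since $M(-\lambda)=\mathcal EM(\lambda)\mathcal E^{-1}$,
the matrix $\mathcal ER\mathcal E^{-1}$ obeys the Lax equation at $\lambda=-1$.
We define
\begin{equation}
L(\lambda)=\frac{R}{\lambda-1}+\frac{\mathcal ER\mathcal E^{-1}}{\lambda+1}+\frac{R_0}{\lambda}
+\begin{pmatrix}0&0\\c\lambda-cD&0\end{pmatrix},\qquad
L(-\lambda)=-\mathcal EL(\lambda)\mathcal E^{-1}.
\label{L}
\end{equation}
Any $2\times2$ matrix $B$ satisfies $B+\eps B\eps^{-1}=\tr B+B-B\T$.
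At infinity, this gives
\begin{equation}
\begin{gathered}
U=\frac1\lambda+\frac D{\lambda^2}+\frac\rho{\lambda^3}+\frac D{\lambda^4}+\dots,\qquad
V=-\frac{D'}{2\lambda^2}+\frac{n\eps-\rho'/2}{\lambda^3}+\dots,\\
W=c\lambda-cD+\frac{c\,(4X_1X_2+X_3)-2H}{\lambda}
-\frac{2(PP\T+bS^{-1})^\circ}{\lambda^2}+\dots,
\end{gathered}
\label{expansion}
\end{equation}
in which $^\circ$ denotes the traceless part.
The rational function $L'-[M,L]$ has no finite pole.
It also vanishes at infinity, because
$U\bu=c\lambda-cD+O(\lambda^{-1})$ and $\bu V+V\T\bu=-cD'+O(\lambda^{-1})$.
Therefore $L'=[M,L]$.

\subsection{The second invariant}

The characteristic polynomial of $L$ is even, so the matrix
\[
N=L^2-\tfrac14\tr L^2=\begin{pmatrix}N_1&N_2\\N_3&N_1\T\end{pmatrix},\qquad
N_2=VU-UV\T,\quad N_3=WV-V\T W,
\]
has a scalar square $\delta^2=\frac12\tr(N_1^2+N_2N_3)$, independent of $t$.
From (\ref{expansion}) and $[D,D']=-8(\ell_1X_2+\ell_2X_1)\eps$, one obtains
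\begin{equation}
\begin{gathered}
\tfrac14\tr L^2=c+\frac{c-2H}{\lambda^2}+\dots,\qquad
N_2=\frac{2\Gamma\eps}{\lambda^4}+\dots,\qquad
N_3=\frac{2c\Gamma\eps}{\lambda^2}+\dots,\\
N_1=-\frac{2\mathsf Z}{\lambda^3}+\dots,\qquad
\mathsf Z=(PP\T+bS^{-1})^\circ+(H-2cX_1X_2-cX_3)D .
\end{gathered}
\label{N}
\end{equation}
The isotropic vector $\be=(1,i)\T$ satisfies $\eps\be=-i\be$ and
\[
\tfrac12\be\T D\be=2w,\qquad
\tfrac12\be\T\mathsf Z\be=w_1'w_2'+\Lambda w=:Z,\qquad
\tfrac12\tr\mathsf Z^2=Z\bar Z .
\]
Thus $\delta^2=4(Z\bar Z-c\Gamma^2)\lambda^{-6}+\dots$,
and the conserved coefficient $Z\bar Z-c\Gamma^2$ is the function $K$ of (\ref{K}).

\textit{Remark}.
The conservation of $K$ can be checked without the Lax pair.
Equations (\ref{motion}) and (\ref{u}) give
$Z'=-4ic\Gamma w$, $\bar Z'=4ic\Gamma\bar w$ and $\Gamma'=2i(Z\bar w-\bar Zw)$.

\section{Meromorphy of all the solutions}
\label{sMero}

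The argument is a version of the factorization method \cite{STS}.
It makes no assumption on the spectral curve.
We use two standard facts \cite{GGK}.
A Toeplitz operator whose matrix symbol is continuous and invertible is a Fredholm operator.
An entire family of Fredholm operators, invertible at one point, has a meromorphic inverse.

\textit{Lemma.
Let $L,M$ have the form (\ref{LM}), be holomorphic near $t=0$ and satisfy $L'=[M,L]$.
Assume that $L$ is rational in $\lambda$ with fixed poles,
that $\bu$ is polynomial in $\lambda$ with $\bu(0)$ scalar, and that at infinity
\[
U=\lambda^{-1}+O(\lambda^{-2}),\qquad V=O(\lambda^{-1}),\qquad \bu-\lambda W=O(\lambda).
\]
Let $\Psi'=M\Psi$, $\Psi|_{t=0}=1$, and let $\Phi$ be the upper block row of $\Psi$.
Then, for each $\lambda$, every product of two entries of $\Phi(t,\lambda)$
extends to a meromorphic function of $t\in\mathbb C$.}

\textit{Proof}.
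Take a circle centered at $0$ which encloses the poles of $L$ and the given value of $\lambda$.
Denote $L_0=L|_{t=0}$, so that $L=\Psi L_0\Psi^{-1}$, and set
\[
\Omega=\diag(1,\lambda^{-1}),\qquad
\mathcal G(t,\lambda)=e^{-t\lambda L_0}\,\Omega^{-1}.
\]
The matrix $\Omega\Psi\mathcal G$ equals $1$ at $t=0$.
It solves the linear system with the matrix
\[
\Omega(M-\lambda L)\Omega^{-1}=
\begin{pmatrix}-\lambda V&\lambda(1-\lambda U)\\ \lambda^{-1}(\bu-\lambda W)&\lambda V\T\end{pmatrix},
\]
which is holomorphic on and outside the circle, infinity included.
For small $t$, its upper block row $\Phi\mathcal G$ therefore contains no positive power of $\lambda$.

Let $\mathcal H$ be the Hardy space of row vectors $y=(y_1,y_2)$ in the disk.
Let $\pi_+$ retain the strictly positive powers of $\lambda$ on the circle.
Consider the operator
\[
\mathcal T(t):\ y\mapsto\big(\pi_+(y\mathcal G),\ y_1(0)\big),
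\]
from $\mathcal H$ to the sum of $\lambda\mathcal H$ and a finite-dimensional space.
It is entire in $t$.
It is Fredholm, since up to finite rank it is the Toeplitz operator of symbol $\mathcal G$.
It is invertible at $t=0$, where $y\mathcal G=(y_1,\lambda y_2)$.
The block row $\Xi$ defined by $\mathcal T(t)\Xi=(0,1)$ is thus meromorphic in $t\in\mathbb C$.

Since $\bu(0)$ is scalar, the first block of $\Phi(t,0)$ is a scalar $\phi(t)$, with $\phi(0)=1$.
By uniqueness, $\Xi=\Phi/\phi$ for small $t$.
The matrix $\Psi$ is symplectic for
$J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$,
so $U=\Phi L_0J^{-1}\Phi\T$ and
\[
\frac1{2\pi i}\oint\Xi L_0J^{-1}\Xi\T\,\D\lambda
=\frac{\phi^{-2}}{2\pi i}\oint U\,\D\lambda=\phi^{-2}.
\]
Hence $\phi^2$ is meromorphic.
A product of two entries of $\Phi$ is $\phi^2$ times a product of two entries of $\Xi$,
which proves the lemma. \hfill$\square$

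\medskip
In cases 3 and 4, the pair (\ref{L}) satisfies the assumptions by (\ref{expansion}).
The matrix
\begin{equation}
S=\Phi(t,1)\,R|_{t=0}\,J^{-1}\Phi(t,1)\T
\label{S}
\end{equation}
is therefore meromorphic,
and so are $X_3=1-\tr S$ and $4X_1X_2=(\tr S)^2-4\det S$.
If $b=0$, the equation (\ref{motion}) for $Q$ is linear, so $Q$ is linear in $\Phi(t,1)$.
Then $X_1-X_2=2\det Q$ is also meromorphic.

In case 1, put $\sigma=\sum\lambda_jX_j$.
The motion is $x_j''=\bu(\lambda_j)x_j+a_jx_j^{-3}$,
with the scalar polynomial $\bu=k_2\lambda^2-(2k_2\sigma+k_1)\lambda+u$.
The verification of section \ref{sLax} applies to the classical $2\times2$ matrix
\[
L=\sum_{j=1}^3\frac{R_j}{\lambda-\lambda_j}
+\begin{pmatrix}0&0\\k_2(\lambda-\sigma)-k_1&0\end{pmatrix},\qquad
R_j=\begin{pmatrix}-x_jx_j'&X_j\\-x_j'^2-a_j/X_j&x_jx_j'\end{pmatrix},
\]
and the analogue of (\ref{S}) shows that each $X_j$ is meromorphic.

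Case 2 corresponds to $\lambda_1=\lambda_2=1$, $\lambda_3=0$, after a change of $k_1$.
The matrix $Q$ obeys the first equation (\ref{motion}) with this scalar $\bu$,
and one replaces $R_1+R_2$ by the $2\times2$ matrix of the traces of the blocks of $R$.
Formula (\ref{S}) holds with scalar blocks in $\Phi$, so $S$ is again meromorphic.

The statements of sections \ref{sList} and \ref{sCurved} are now proven.

\section{Linearization of the motion}
\label{sCurve}

From now on we consider (\ref{V}) with
\begin{equation}
c\,n\,a_3\,(a_3-n^2)\neq0,\qquad (b,m)\ne(0,0),
\label{generic}
\end{equation}
and generic initial data.
In particular $Z\neq0$, and the values $E,K$ of the invariants are generic.
The method is that of Baker-Akhiezer functions \cite{Dubrovin}.

\subsection{The spectral curve}

Let $\mu$ and $\delta$ be the eigenvalues of $L$ and $N$ on a common eigenvector, and set
\[
z=\lambda^2,\qquad Y=\lambda(z-1)\mu,\qquad y=\tfrac12z(z-1)^2\delta .
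\]
These variables lie on the curve
\begin{equation}
\cC:\qquad Y^2=f(z)+2y,\qquad y^2=h(z),
\label{curve}
\end{equation}
in which
\begin{equation}
\begin{aligned}
f&=(z-1)(cz^2-2Ez+a_3+n^2)-(4b+2m^2)z,\\
h&=(z-1)^2(Kz+a_3n^2)+m^2z\big[m^2z-(c-2E+a_3+n^2)(z-1)\big].
\end{aligned}
\label{fh}
\end{equation}
Indeed, $f=\frac14z(z-1)^2\tr L^2$ and $h=\frac14z^2(z-1)^4\delta^2$ are cubic in $z$
by (\ref{L}) and (\ref{N}), and they are determined by the following data.
\begin{enumerate}
\item
The expansions (\ref{N}) give two coefficients of $f$ and the leading coefficient of $h$.
\item
The eigenvalues of $R_0$ are $\pm in\pm i\ell_3$, which gives $f(0)$ and $h(0)$.
\item
If $m=0$, then $R^2=-b$. This gives $f(1)$.
It also shows that $N$ has simple poles at $\lambda=\pm1$, so $(z-1)^2$ divides $h$.
\item
If $b=0$, then $R=\binom QP(-P\T,Q\T)$ and $(-P\T,Q\T)\binom QP=m\eps$.
Hence $\tr R^2=-2m^2$, $R^3=-m^2R$, and $R$ has rank two.
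This gives $f(1)$, and shows that $\det L$ has at most double poles at $\lambda=\pm1$,
so $(z-1)^2$ divides $f^2-4h$.
\end{enumerate}
We denote by $\cC$ and $\cC_0$ the smooth models of (\ref{curve}) and of $y^2=h$.
The curve $\cC$ has two points $\infty_\pm$ at infinity,
where $z$ has double poles and $Y/z$ simple poles.
To compute its genus $g$, we use the fact that
a generic member of a pencil of polynomials without common root has simple roots.

If $m=0$, then $\cC_0$ is rational and
\begin{equation}
y=(z-1)s,\qquad z=\frac{s^2-a_3n^2}{K},\qquad Y^2=f(z)+2(z-1)s=:P_6(s).
\label{sextic}
\end{equation}
The sextic $P_6$ depends on $E$ through $-2Ez(z-1)$.
It equals $-4b$ at $z=1$ and $-(\ell_3\pm n)^2$ at $z=0$.
Its roots are therefore simple, and $g=2$.

If $m\neq0$, consider $h$ and the quartic $(f^2-4h)/(z-1)^2$.
They depend on $K$ through $Kz(z-1)^2$ and $-4Kz$.
One has $h(0)h(1)=a_3n^2m^4$, and the quartic equals $(a_3-n^2)^2$ at $z=0$.
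Both polynomials thus have simple roots, different from $1$.
The curve $\cC_0$ is elliptic.
On it, $f+2y$ has a pole of order six, a double zero at $(z,y)=(1,m^2)$ and four simple zeros.
Hence $g=3$.

\subsection{The poles of the eigenvector}

Let $v$ be an eigenvector of $L$ for $\mu$, transported by $v'=Mv$,
and let $\hat v$ be the same for $-\mu$.
Denote by $\psi,\hat\psi$ the products of their upper blocks by $\be\T$,
and put $\chi=\psi'/\psi$.
The matrix $(L+\mu)(N+\delta)$ is $4\mu\delta$ times the spectral projector on $v$,
and $\hat v\T J$ is the corresponding left eigenvector. Therefore
\[
(L+\mu)(N+\delta)J^{-1}=C\,v\hat v\T,\qquad C=\frac{4\mu\delta}{\hat v\T Jv},
\]
with $C$ independent of $t$.
The antisymmetric part of the left-hand side is $\mu(N+\delta)J^{-1}$.
Since $\be\T\be=0$ and $N_2$ is antisymmetric,
\[
C\psi\hat\psi=\be\T(VN_2+UN_1\T+\delta U)\be,\qquad
C(\psi'\hat\psi-\psi\hat\psi')=2\mu\,\be\T N_1\be .
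\]
By the symmetry (\ref{L}), $\be\T(VN_2+UN_1\T)\be$ is even in $\lambda$
and $\be\T N_1\be$ is odd.
These are entries of $LN$ and $N$, whose poles at $0,\pm1$ have orders at most three and two.
Moreover $\be\T U\be=4w/(z-1)$.
With (\ref{N}), this gives
\begin{equation}
C\psi\hat\psi=\frac{-4\,\Pi}{z(z-1)^3},\qquad
\Pi=B_2(z)-2wy,\qquad
\chi=\frac{\frac12\Pi'+YB_1(z)}{\Pi},
\label{Pi}
\end{equation}
in which $B_k(z)$ is a polynomial of degree $k$ with leading coefficient $Z$.
Thus $\chi$ is a meromorphic function on $\cC$, and $\chi=Y/z+O(1)$ at $\infty_\pm$.

The function $\Pi$ has four zeros on $\cC_0$, of which at most $g$ depend on $t$.
Indeed, if $m=0$, the poles of $LN$ at $\lambda=\pm1$ are at most double,
so $z-1$ divides $B_2$, and the two points above $z=1$ are zeros of $\Pi$.
If $m\ne0$, then $LN\sim-\frac12m^2R(\lambda-1)^{-3}$.
This gives $B_2(1)=2m^2w$, and $(1,m^2)$ is a zero of $\Pi$.

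Near any finite point, the initial eigenvector can be chosen holomorphic in a local parameter,
and $\psi$ is then holomorphic in this parameter and in $t$.
Its zeros which do not depend on $t$ do not contribute to $\chi$.
For generic $t$, the finite poles of $\chi$ are therefore the moving zeros of $\psi$.
They form a divisor $\mathcal D(t)$, of degree at most $g$ by (\ref{Pi}).
In a local parameter $\tau$, each point $\tau_j(t)$ of this divisor
contributes $-\tau_j'/(\tau-\tau_j)$ to the polar part of $\chi$.
For a holomorphic differential $\varpi$, the residue theorem applied to $\chi\varpi$ gives
\begin{equation}
\frac{\D}{\D t}\int^{\mathcal D(t)}\varpi=\sum_{\infty_\pm}\Res\frac{Y\varpi}{z},
\label{Abel}
\end{equation}
and the right-hand side is constant.
The Abel image $\mathcal A(\mathcal D(t))$ thus moves with a constant velocity $\mathbf U$.

This velocity is not zero.
The differential $(1-m^2/y)\,\D z/Y$ is holomorphic in both cases:
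it is $2s\,\D s/(KY)$ if $m=0$, and otherwise this follows from the zeros of $f+2y$ listed above.
For this differential, the right-hand side of (\ref{Abel}) is $-4$.

\subsection{The theta formula}

If necessary, add generic fixed points to $\mathcal D(t)$ so that its degree is $g$.
The special divisors of degree $g$ are mapped by $\mathcal A$
to a point if $g=2$, and to a copy of $\cC$ if $g=3$.
Neither contains the image of a complex line, so $\mathcal D(t)$ is nonspecial for generic $t$.
By Riemann's theorem, it is the zero divisor of
$\theta(\mathcal A(\mathsf p)-\mathbf Ut-\mathbf D)$, $\mathsf p\in\cC$,
for a constant vector $\mathbf D$.

Let $\mathcal I(\mathsf p)$ be the Abelian integral of the second kind with zero $a$-periods
whose only poles are $\infty_\pm$, with the same polar parts as $Y/z$. Define
\begin{equation}
\zeta(\mathsf p)=\partial_t\log\theta\big(\mathcal A(\mathsf p)-\mathbf Ut-\mathbf D\big)
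+\mathcal I(\mathsf p).
\label{zeta}
\end{equation}
The differential of $\chi-\zeta$ on $\cC$ is singlevalued and holomorphic,
and its $a$-periods vanish.
It is therefore zero, and
\begin{equation}
\chi(\mathsf p)-\chi(\mathsf q)=\zeta(\mathsf p)-\zeta(\mathsf q)
\qquad\hbox{for finite points }\mathsf p,\mathsf q\in\cC .
\label{chizeta}
\end{equation}

At the two points $\mathsf p_\pm$ defined by $z=0$, $Y=i(n\mp\ell_3)$,
the vector $v$ is an eigenvector of $R_0$ for the simple eigenvalue $-in\pm i\ell_3$.
It is proportional to $(X_3\bar\be,\ (x_3x_3'\pm i\ell_3)\bar\be)$, hence
\begin{equation}
\chi(\mathsf p_\pm)=\frac{X_3'\pm2i\ell_3}{2X_3}.
\label{chipm}
\end{equation}
With (\ref{motion}) and (\ref{u}), this gives the general solution in closed form,
\begin{equation}
X_3=\frac{2i\ell_3}{\zeta(\mathsf p_+)-\zeta(\mathsf p_-)},\qquad
12c\,X_1X_2=\frac{2X_3X_3''-X_3'^2-4a_3}{4X_3^2}+2E+c-2cX_3 .
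\label{solution}
\end{equation}

\section{Integration of the curved 1:12:16 case}
\label{s11216}

Here $m=0$ and $b\neq0$, and the curve is the sextic (\ref{sextic}) of genus two.
The divisor $\mathcal D(t)$ has exactly two moving points $(s_j,Y_j)$,
since a line cannot lie in a translate of $\mathcal A(\cC)$.
Applied to $\D s/Y$ and $s\,\D s/Y$, formula (\ref{Abel}) gives
$\sum s_j'/Y_j=0$ and $\sum s_js_j'/Y_j=-2K$.
This is the hyperelliptic system
\begin{equation}
(s_1-s_2)s_1'=-2K\sqrt{P_6(s_1)},\qquad
(s_2-s_1)s_2'=-2K\sqrt{P_6(s_2)} .
\label{Jacobi}
\end{equation}

The variables $s_1,s_2$ can be written explicitly.
Since $N$ has simple poles at $\lambda=\pm1$,
it is determined by its parity, by (\ref{N}) and by $R_0^2$.
With $\Gamma=nX_3$, one finds
\[
N_1=-\frac{2\mathsf Z}{\lambda(z-1)}-\frac{nX_3'\,\eps}{z(z-1)},\qquad
N_2=\frac{2nX_3\,\eps}{z(z-1)} .
\]
In addition,
\[
U=\frac{z-X_3}{\lambda(z-1)}+\frac D{z-1},\qquad
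\be\T V\be=-\frac{2w'}{z-1}.
\]
Substitution in (\ref{Pi}) shows that $s_1,s_2$ are the roots of
\begin{equation}
\Big(\frac{s^2-a_3n^2}{K}-X_3\Big)\frac Zw-2s-in\Big(X_3\frac{w'}{w}-X_3'\Big)=0 .
\label{roots}
\end{equation}
The coefficients do not involve the auxiliary angles, because
$w'/w=\chi_1+\chi_2$ and $Z/w=\chi_1\chi_2+\Lambda$,
with $\chi_j=x_j'/x_j+i\ell_j/X_j$.
For $n=0$, the ratios $s_j/\sqrt K$ reduce to sphero-conical coordinates.

The general solution of (\ref{H11216}) is $\kappa q_1^2=X_1X_2$, $\kappa q_2^2=X_3$,
given by (\ref{solution}) with the time $t$ replaced by $\kappa t$.
The same curve integrates (\ref{H168}) when $\alpha\neq0$,
with $4\kappa q_1^2=(1-X_3)^2-4X_1X_2$.

\section{Integration of the curved 1:6:1 and 1:6:8 cases}
\label{s161}

Here $b=0$ and $m\ne0$, and $X_1,X_2$ must be obtained separately.
The eigenvectors of $R$ for the simple eigenvalues $im$ and $-im$
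are $\binom QP\bar\be$ and $\binom QP\be$.
They correspond to the points $\mathsf q_1,\mathsf q_2$ defined by $z=1$, $Y=\pm2im$.
Since $\be\T Q\bar\be=\sqrt2\,w_1$ and $\be\T Q\be=\sqrt2\,w_2$,
one has $\chi(\mathsf q_j)=w_j'/w_j$.
By (\ref{motion}),
\[
\chi(\mathsf q_j)'+\chi(\mathsf q_j)^2=u+c-4cX_{3-j},\qquad
\chi(\mathsf p_+)'+\chi(\mathsf p_+)^2=u .
\]
Subtracting these equations and using (\ref{chizeta}) and (\ref{chipm}), we obtain
\begin{equation}
4c\,X_{3-j}=c-r_j'-r_j^2-r_j\,\frac{X_3'+2i\ell_3}{X_3},\qquad
r_j=\zeta(\mathsf q_j)-\zeta(\mathsf p_+),\qquad j=1,2,
\label{X12}
\end{equation}
with $X_3$ given by (\ref{solution}).
After the replacement of $t$ by $\kappa t$, the general solutions are
\[
1{:}6{:}1:\quad q_1^2=\frac{X_1}\kappa,\quad q_2^2=\frac{X_2}\kappa;\qquad\qquad
1{:}6{:}8:\quad q_1=\frac{X_1-X_2}{2\sqrt\kappa},\quad q_2^2=\frac{X_3}\kappa .
\]

Although $\cC$ has genus three, the motion takes place on a surface.
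For the differential $\D z/y$ of the elliptic curve $\cC_0$,
the two residues in (\ref{Abel}) are opposite.
The vector $\mathbf U$ is therefore tangent to the Prym variety of $\cC\to\cC_0$,
which has dimension two.
The differences of values of $\zeta$ are Abelian functions of $\mathbf Ut+\mathbf D$,
so the $X_j$ are Abelian functions on a translate of this surface.
Any Abelian surface is isogenous to the Jacobian of a genus two curve,
or to a product of two elliptic curves.
The general solution is thus again expressible by hyperelliptic functions of genus at most two.
We do not compute this second curve;
its construction for such Prym varieties is the subject of \cite{EF}.

\section{Conclusion and open problems}

Three results have been established.
\begin{enumerate}
\item
The Hamiltonians 1:6:1, 1:6:8 and 1:12:16 extend, with all their constants,
to any constant curvature.
The curved Hamiltonians have a quartic invariant, all their solutions are meromorphic,
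and under (\ref{generic}) their general solution is given by
(\ref{solution}) and (\ref{X12}).
\item
The flat Hamiltonians are not complete in the unrestricted sense of \cite{CMV},
since the terms in $\kappa$ can be added.
These terms modify the kinetic energy, and not only the potential.
\item
On the sphere, the list of section \ref{sList} is exhaustive within the class (\ref{H}).
In particular, the Hamiltonians (\ref{V}) are complete in this class:
the only polynomials in $x_1^2,x_2^2,x_3^2$ which can be added
are those which lead to another member of the list.
\end{enumerate}

It remains to find canonical variables which separate the Hamilton-Jacobi equation
of the curved 1:6:1 case,
and to extend the classification to potentials which are not even in the coordinates.
By analogy with \cite{Sasano},
one may also look for a nonautonomous version of (\ref{V}) with $b\ne0$.

\end{document}
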